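\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\esp{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\real{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Dbb{\mathbb{D}}
\def\Ecal{\mathcal{E}}
\def\Kcal{\mathcal{K}}
\def\Lcal{\mathcal{L}}
\def\Wcal{\mathcal{W}}
\def\e{\mathbf{e}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Large deviations for priority networks]{Sample path large deviations for multiclass priority networks with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a sample path large deviation principle for multiclass queueing networks with preemptive static priorities, with any number of stations and any feedback between them. It covers all networks with bounded routes and exponential or Coxian primitives, and Bernoulli routing whose cycles are fed from outside. These networks violate the communication condition of Dupuis and Ellis, and their rate function need not be an action integral. For exponential networks with bounded routes and no immediate feedback to a higher priority, we identify it through a switching problem with finitely many convex Lagrangians. We also obtain the large deviations of the stationary queue lengths when the fluid model is stable.
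\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

This paper deals with the large deviation principle (LDP) for queueing networks in which several classes of customers compete for the same servers. For single class networks with feedback the theory is well developed. Jackson networks were treated by Atar and Dupuis \cite{AD} and Ignatiouk-Robert \cite{Ig00}, networks with autonomous service by Lelarge \cite{Lel}, and generalized Jackson networks by Puhalskii \cite{Pu07,Pu19}. Our starting point is \cite{Lel}, where the difficulty caused by feedback is traced to the fact that the fluid limit of the inputs does not determine that of the queues. In the single class case, an extension of the contraction principle overcomes it. With priorities the difficulty is more severe: one customer can change the rate function.

The general theory of Markovian networks is due to Dupuis and Ellis \cite{DE}, with a proof completed by Ignatiouk-Robert \cite{Ig05}. It gives a rate function of the form $\int L(Q,\dot Q)\,dt$ under a communication condition: any two states $x,y$ are joined by at most $C|x-y|$ transitions. This condition fails as soon as one station gives priority to a class over another, since a low priority customer cannot be removed before the high priority queue is empty. The theory therefore excludes the basic examples of multiclass networks, such as priority re-entrant lines and the networks of Lu and Kumar \cite{LK} and of Rybko and Stolyar \cite{RS}. The closest results known to us are the sample path LDP of Majewski \cite{Maj} for feedforward networks in critical loading, the decay rate found by Stolyar \cite{Sto} for the largest weighted delay first discipline, and the geometric tail bounds of Bertsimas, Gamarnik and Tsitsiklis \cite{BGT}.

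We prove the sample path LDP for priority networks with feedback, with no condition on the load (Theorem \ref{th:ldp}). For the main class of exponential networks, which contains the two examples above, we identify the rate function (Theorem \ref{th:rate}). It has a hidden memory, which records the classes that are empty at the fluid scale but hold a few customers. For stable networks we deduce the stationary LDP and the existence of the tail exponents (Theorem \ref{th:stat}). We do not treat non-preemptive priorities, general distributions, or routing cycles that cannot be fed from outside.

Section \ref{sec:loops} gives a decomposition of lattice paths which does not refer to queues. Section \ref{sec:net} describes the networks and states the results. They are proved in Sections \ref{sec:words} and \ref{sec:ldp}. The appendix contains two auxiliary lemmas and an example.

\subsection*{General methodology}

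The usual way to show that an exponential rate exists is to repeat a piece of trajectory and to glue the copies by communication. Here a piece may use customers that cannot be replaced. We therefore go in the opposite direction, and build a short trajectory out of a long one. Two properties of priorities make this possible:
\begin{itemize}
\item erasing customers from a feasible trajectory leaves a feasible trajectory;
\item an extra customer either can be served or has no influence.
\end{itemize}
We cut a trajectory of length $n$ into loops and keep a proportion $N/n$ of them. We then put back the few customers of the discarded loops that the other loops need. For $n/4\le N\le n/2$ this gives, informally,
\[
\frac1N\log\prob(\text{follow $\varphi$ at scale $N$})\ \ge\ \frac1n\log\prob(\text{follow $\varphi$ at scale $n$})-n^{-\beta}.
\]
The errors are summable along a geometric sequence, so the limit exists. To identify it, we replace each loop by a linear piece of fluid trajectory.

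Erasing customers and moving them in bulk are analogous to the pruning and boosting lemmas for immediate observation Petri nets \cite{RWE}. The division of coordinates into small and large ones is in the spirit of Rackoff \cite{Ra}, and the use of summable errors goes back to de Bruijn and Erd\H{o}s \cite{BE}. Local rate functions are defined by convergence parameters, as in \cite{Ig01,Ig05}.

\subsection*{Notation}

We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the associated uniform norm. The unit vectors of $\real^K$ are $\e_1,\dots,\e_K$, and $\e_0=0$. Inequalities, maxima and minima of vectors are coordinatewise. We put $\supp x=\{k:x_k\ne0\}$, and $x\1_S$ is $x$ with the coordinates outside $S$ set to zero. Spaces $\Dbb$ carry the Skorohod topology, and all LDPs have speed $n$. We let
\[
h(\eps)=\eps\log(e/\eps),\qquad \kappa(a)=a\log a-a+1 .
\]
Unless otherwise stated, constants $C$ depend only on the network.

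\section{A decomposition of lattice paths into loops}\label{sec:loops}

Let $n$ be large, $\gamma=\frac12(K+5)^{-K-1}$ and $b=\lfloor n^\gamma\rfloor$. Put $m_K=b$, $m_{j-1}=m_j^{K+5}$, and for $0\le j\le K$,
\[
\ell_j=m_j^{K+2},\qquad W_j=m_j^{K+4},\qquad M_j=m_j^{K+5}.
\]
All these numbers are at most $\sqrt n\le n/b$.

The $K+1$ intervals $[m_j,M_j)$ are disjoint. So for $x\in\Z_+^K$, one of them contains no coordinate of $x$. The least such $j$ is the \emph{level} of $x$. A coordinate is then \emph{small} if it is less than $m_j$, and \emph{large} if it is at least $M_j$. The \emph{type} of $x$ consists of its level, the set of its large coordinates and the values of its small coordinates.

\begin{prop}\label{prop:loops}
Let $x(0),\dots,x(n)$ be a path in $\Z_+^K$ whose coordinates change by at most one at each step. There are times $s_i\le t_i$, $1\le i\le r$, with $s_1=0$, $s_{i+1}=t_i+1$ and $t_r=n$, such that, if $j_i$ is the level of $x(s_i)$,
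\begin{enumerate}
\item $x(s_i)$ and $x(t_i)$ have the same type, and $t_i-s_i\le\ell_{j_i}$;
\item $r\le\sum_i m_{j_i}\le Cn/b$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $s_i$, let $t_i$ be the last time in $[s_i,(s_i+\ell_{j_i})\wedge n]$ at which the path has the type of $x(s_i)$. Two times $s_i<s_{i'}$ with the same type, of level $j$, are then more than $\ell_j$ apart. So this type occurs at most $2n/\ell_j$ times. There are at most $(m_j+1)^K$ types of level $j$. Hence
\[
\sum_i m_{j_i}\le\sum_j (2m_j)^K\,\frac{2n}{\ell_j}\,m_j\le (K+1)2^{K+1}\frac nb.\qedhere
\]
\end{proof}

We call the part of the path between $s_i$ and $t_i$ the $i$-th \emph{loop}, and the next step the $i$-th \emph{link}. During a loop the large coordinates stay positive, and the small ones return to their initial values.

\section{Priority networks: description and large deviations results}\label{sec:net}

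\subsection{General setting and notation}

There are $K$ classes, and the index $0$ stands for the outside. The vector of queue lengths $Q(t)\in\Z_+^K$ is a Markov process whose rates depend only on $S=\supp Q(t)$. Customers arrive in class $k$ at rate $\lambda_k(S)$. Class $k$ completes services at rate $\mu_k(S)$, which is zero if $k\notin S$. We say that $k$ is \emph{served} if $\mu_k(S)>0$. A customer who leaves $k$ joins $l$ with probability $P_{kl}$, and exits with probability $P_{k0}=1-\sum_{l\geq1}P_{kl}$. We assume that $P_{kk}=0$ and that $(P_{kl})_{k,l\ge1}$ has spectral radius less than one. The \emph{routing graph} has the classes as vertices and an arc $k\to l$ when $P_{kl}>0$.

Let $\Ecal$ be the set of transitions: the pairs $(k,l)$ with $P_{kl}>0$, of rate $\mu_k(S)P_{kl}$, and the pairs $(0,k)$, of rate $\lambda_k(S)$. Define the linear map $\Delta:\real^\Ecal\to\real^K$ by $\Delta(k,l)=\e_l-\e_k$. The \emph{flow process} $F(t)\in\Z_+^\Ecal$ counts the transitions of each kind up to time $t$, so that $Q=Q(0)+\Delta F$. For a network started from $x_n$ we put
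\[
F_n(t)=F(nt)/n,\qquad Q_n(t)=Q(nt)/n .
\]

In an \emph{exponential priority network}, the classes are divided into stations and ranked within each station, and the $\lambda_k$ are constant. We have $\mu_k(S)=\mu_k>0$ if $k$ is the highest class of its station that belongs to $S$, and $\mu_k(S)=0$ otherwise.

\subsection{Stochastic assumptions}\label{sec:ass}

A class $l$ is \emph{accessible} if the routing graph contains a path $k_1\to\dots\to k_p=l$, $p\ge1$, such that $\lambda_{k_1}(S)>0$ for all $S$ and $k_1,\dots,k_{p-1}$ are served whenever they are non-empty. We make three assumptions.
\begin{itemize}
\item[(A1)] If $(k,l)$ has a positive rate at $S$, it has a positive rate at every $S'\subset S$ with $k\in S'\cup\{0\}$.
\item[(A2)] If $k\in S$ is not served at $S$, all rates are the same at $S$ and at $S\setminus\{k\}$.
\item[(A3)] Every cycle of the routing graph contains an accessible class.
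\end{itemize}
Exponential priority networks satisfy (A1) and (A2). This remains true if several classes have the same rank and share the server according to fixed weights.

Assumption (A3) holds if each cycle contains a class with Poisson arrivals. It also holds if the routing graph is acyclic, in which case we say that \emph{routes are bounded}. This restricts the graph of classes and not the graph of stations. A customer may return to a station any bounded number of times, so all networks with fixed routes, and in particular all re-entrant lines, are included.

These assumptions also cover preemptive-resume priority networks with bounded routes and Coxian service and inter-arrival times. A Coxian time goes through exponential phases $1,\dots,p$ in order and may stop after each of them. Such laws are dense among the laws on $\real_+$. Split class $k$ into classes $k^1,\dots,k^p$ of increasing priority, placed at the rank of $k$, where $k^1$ holds the customers who have not completed their first phase. For an arrival stream, make the phases $2,\dots,p$ the classes of an auxiliary priority station. The first phase is a source, switched off while that station is non-empty. The new network satisfies (A1) and (A2) and has bounded routes. The original flows and queue lengths are linear functions of the new ones.

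To identify the rate function we use a further condition.
\begin{itemize}
\item[(A4)] Routes are bounded, and if $(k,l)$ with $l\ne0$ has a positive rate at $S$, it has a positive rate at $S\cup\{l\}$.
\end{itemize}
For an exponential priority network, the second part says that no class is routed directly to a higher class of the same station. It holds for the networks of \cite{LK} and \cite{RS}, and for all re-entrant lines without immediate feedback.

\subsection{Sample path large deviations for flows and queue lengths}

Let $q\in\real_+^K$ and $z\in\Z_+^K$ have disjoint supports. We consider initial states such that
\begin{equation}\label{eq:init}
x_n/n\to q,\qquad (x_n)_k=z_k\quad\text{for }k\notin\supp q .
\end{equation}

\begin{theorem}\label{th:ldp}
Assume (A1)--(A3) and \eqref{eq:init}. For every $T>0$, the sequence $\{F_n\}$ satisfies an LDP in $\Dbb([0,T],\real^\Ecal)$ with a good rate function $I_T^{q,z}$. This function is finite only on continuous paths, and depends on the initial states only through $(q,z)$. The sequence $\{Q_n\}$ satisfies an LDP with good rate function
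\[
\xi\mapsto\inf\{I_T^{q,z}(\psi):\ q+\Delta\psi=\xi\}.
\]
\end{theorem}

For a set $S$ of classes, the \emph{$S$-saturated network} is obtained by declaring the classes of $S$ permanently non-empty. Its state $Y$ lies in $\Z_+^{S^c}$, and its rates are those at $S\cup\supp Y$. For $\alpha,u\in\real^\Ecal$ put
\[
H_S(\alpha)=\lim_{t\to\infty}\frac1t\log\esp^S_0\big[e^{\alpha\cdot F(t)};\,Y(t)=0\big],\qquad
L_S(u)=\sup_\alpha\{\alpha\cdot u-H_S(\alpha)\}.
\]
The limit exists by Lemma \ref{lem:local}.

A \emph{plan} from $q$ on $[0,T]$ is a finite sequence of pieces $(S_i,\tau_i,u_i)$. Each has a \emph{mode} $S_i\subset\{1,\dots,K\}$, a duration $\tau_i\ge0$ and a velocity $u_i\in\real_+^\Ecal$, and $\sum\tau_i=T$. The \emph{path} of the plan is the continuous function $\psi$ with $\psi(0)=0$ and slope $u_i$ on the $i$-th time interval. We require:
\begin{itemize}
\item[(P1)] on the $i$-th closed interval, $q+\Delta\psi(t)$ is nonnegative and supported in $S_i$;
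\item[(P2)] with $S_0=\supp q$, either $S_i\subset S_{i-1}$, or $S_i\subset S_{i-1}\cup\{l\}$ for some transition $(k,l)$ with a positive rate at $S_{i-1}$.
\end{itemize}
The \emph{cost} of the plan is $\sum_i\tau_iL_{S_i}(u_i)$, with $0\cdot\infty=0$.

\begin{theorem}\label{th:rate}
Assume (A1), (A2) and (A4). Then
\begin{equation}\label{eq:rate}
I_T^{q,0}(\psi)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\tau_iL_{S_i}(u_i)\Big\},
\end{equation}
where the infimum is over the plans from $q$ whose path $\psi'$ satisfies $\|\psi'-\psi\|\le\delta$.
\end{theorem}

The mode is the set of classes that are kept non-empty. It may contain classes with no fluid, whose few customers block lower classes. By (P2), such a class can only be filled while a transition into it is possible. Under the communication condition, the mode can be taken to be the support of the fluid state. Section \ref{sec:ex} shows that this is false here, and that the dependence on $z$ in Theorem \ref{th:ldp} is real.

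\begin{theorem}\label{th:stat}
Assume (A1)--(A3). Suppose that the network started empty has a return time $\tau_0$ to the empty state with $\esp e^{a\tau_0}<\infty$ for some $a>0$, and let $\pi$ be its stationary law. Then the measures $\pi(n\,\cdot)$ satisfy an LDP with the good rate function
\[
V(y)=\inf\{I^{0,0}_T(\psi):\ T>0,\ \Delta\psi(T)=y\}.
\]
Moreover, for every $w\in\real^K$,
\[
\lim_{n\to\infty}\frac1n\log\pi\{x:w\cdot x\ge n\}=-\inf\{V(y):w\cdot y\ge1\}.
\]
\end{theorem}

The condition on $\tau_0$ holds for every exponential priority network with $\lambda\neq0$ whose fluid model is stable in the sense of Dai \cite{Dai}; see Lemma \ref{lem:fluid}.

\section{Extension of the dynamics to words with losses}\label{sec:words}

Fix $\Lambda$ larger than the total rate at every $S$. In the \emph{uniformized chain}, each step is a transition, with probability equal to its rate divided by $\Lambda$, or else a null step. Transitions and the null step are called \emph{letters}. Let $p_*$ be the least positive probability of a letter. A word is \emph{legal} from $x$ if it has a positive probability from $x$. We write $\hat F(t)$ for the vector that counts the transitions among the first $t$ letters.

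Let $\Kcal$ be the compact set of non-decreasing $1$-Lipschitz paths $\varphi:[0,1]\to\real_+^\Ecal$ with $\varphi(0)=0$. We extend them as constants after time $1$, and put
\[
p_n(x,\varphi,\delta)=\prob_x\Big(\max_{t\le n}|\hat F(t)-n\varphi(t/n)|\le\delta n\Big).
\]

An \emph{extended word} may contain two further symbols. A \emph{loss} removes one customer from a non-empty class, and a \emph{gain} adds one to an accessible class. The word is legal if each letter has a positive probability in the state where it is used. Its \emph{weight} is the product of these probabilities, and its \emph{length} is its number of letters. The weight of a set of words is the sum of their weights. The next lemma replaces the communication condition.

\begin{lem}\label{lem:real}
Let $1/n\le\eps\le1$, $\varphi\in\Kcal$, and $y\le x$ with $|x-y|\le\eps n$. Let $\Wcal$ be a set of extended words that are legal from $y$. Suppose that each has at most $\eps n$ losses and gains, has a length within $\eps n$ of $n$, and satisfies $|\hat F(t)-n\varphi(t/n)|\le\delta n$ up to its length. Then
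\[
p_n(x,\varphi,\delta+C\eps)\ge e^{-Cnh(\eps)}\,\mathrm{weight}(\Wcal).
\]
\end{lem}

\begin{proof}
We turn $w\in\Wcal$ into an ordinary word that is legal from $x$. The true state will be $y'+g$, where $y'$ is the current state of $w$ and $g\ge0$ counts extra customers, called ghosts. Initially $g=x-y$.

Before each symbol of $w$ we do the following. As long as some ghost is in a class that is served in the true state, move it one step along a shortest route to the exit, and write the corresponding letter. Each ghost moves at most $K$ times in all. When this stops, no ghost is in a served class. Applying (A2) successively to the classes that contain only ghosts, we see that the rates at $y'+g$ and at $y'$ are equal.

If the next symbol is a letter, we copy it, and it has the same probability as in $w$. If it is a loss, we declare that customer a ghost. If it is a gain in $l$, we write the at most $K$ letters that bring a new customer to $l$. They are legal from any state, because $l$ is accessible.

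At most $3K\eps n$ letters have been inserted. We add null letters at the end, so that all new words have the same length $n+\lceil(3K+1)\eps n\rceil$. Each new word has probability at least $p_*^{C\eps n}\,\mathrm{weight}(w)$, and its first $n$ letters lie in the event that defines $p_n(x,\varphi,\delta+C\eps)$. One recovers $w$ from it by deleting at most $C\eps n$ letters and inserting at most $\eps n$ symbols. So it has at most $e^{Cnh(\eps)}$ preimages, and the lemma follows.
\end{proof}

Now take a legal word of length $n$ from $x$, and apply Proposition \ref{prop:loops} to its sequence of states $x(t)$. For the $i$-th loop, let $n_i=t_i-s_i$, let $c_i=\hat F(t_i)-\hat F(s_i)$, and let $S_i$ be the set of classes that are non-empty at all times in $[s_i,t_i]$. This set contains the large classes.

Let $\Lcal_i$ be the set of legal words from $x(s_i)$ that have length $n_i$ and count $c_i$, and that keep the classes of $S_i$ non-empty. Let $\omega_i\in[p_*^{n_i},1]$ be its probability.

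\begin{lem}\label{lem:skel}
If $p_n(x,\varphi,\delta)>0$, the corresponding event contains a legal word such that
\[
\sum_i\log\omega_i\ge\log p_n(x,\varphi,\delta)-C\frac{n\log n}{b}.
\]
\end{lem}

\begin{proof}
Call skeleton the list of the $(n_i,c_i,S_i)$ and of the links. Since $r\le Cn/b$, there are at most $\exp(Cn\log n/b)$ skeletons. A skeleton determines the states $x(s_i)$, and the words with that skeleton have total probability at most $\prod_i\omega_i$. Among the skeletons of the words of the event, take one for which this product is largest.
\end{proof}

\section{Sample path large deviations}\label{sec:ldp}

\subsection{Construction of the thinned trajectories}

In this subsection and the next we assume (A1)--(A3). Let $\beta=\gamma/2$.

\begin{prop}\label{prop:thin}
There is $n_0$ with the following property. For all $n\ge n_0$, $n/4\le N\le n/2$, $x\in\Z_+^K$, $\varphi\in\Kcal$ and $\delta>0$, there is a state $y\le x$ such that $|y/N-x/n|\le n^{-\beta}$ and
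\[
\frac1N\log p_N(y,\varphi,\delta+n^{-\beta})\ge\frac1n\log p_n(x,\varphi,\delta)-n^{-\beta}.
\]
\end{prop}

\begin{proof}
Let $\rho=N/n$. We may assume that $p_n(x,\varphi,\delta)>0$. Take the word given by Lemma \ref{lem:skel}, with states $x(t)$. Put $\Delta_i=x(t_i)-x(s_i)$. This vector vanishes on the small classes of loop $i$.

\emph{Step 1: choice of the loops.}
Let $a_i=(n_i,c_i,\log\omega_i)$, so that $|a_i|\le Cn_i$. Let the \emph{group} $G(j,g)$ consist of the loops of level $j$ with $\lfloor s_i/W_j\rfloor=g$. Their total length is at most $2W_j$. Take independent Bernoulli variables $\sigma_i$ of mean $\rho$, and put $\eta_G=\sum_{i\in G}(\sigma_i-\rho)a_i$. For a group of level $j$,
\[
\esp|\eta_G|\le C\Big(\sum_{i\in G}n_i^2\Big)^{1/2}\le C(\ell_jW_j)^{1/2}\le CW_j/b .
\]
There are at most $2n/W_j$ groups of level $j$. So we can fix the $\sigma_i$ in such a way that
\begin{equation}\label{eq:groups}
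\sum_G|\eta_G|\le Cn/b .
\end{equation}
Loop $i$ is \emph{kept} if $\sigma_i=1$. An initial segment of the loops cuts at most one group of each level. Hence
\begin{equation}\label{eq:prefix}
\Big|\sum_{i'\le i}(\sigma_{i'}-\rho)a_{i'}\Big|\le Cn/b\qquad\text{for all }i .
\end{equation}

\emph{Step 2: an approximate trajectory.}
Define
\[
U(i)=\rho\,x(s_i)+\sum_{j=0}^K\ \sum_{\substack{i'<i\\ i'\in G(j,\lfloor s_i/W_j\rfloor)}}(\sigma_{i'}-\rho)\Delta_{i'} .
\]
Coordinate $k$ of the $j$-th inner sum is at most $W_j$ in absolute value. If it is not zero, then class $k$ was at least $M_j$ less than $W_j$ steps before $s_i$. In that case $x_k(s_i)\ge M_j/2\ge bW_j/2$. So for large $n$ the double sum is at most $x_k(s_i)/8$ in absolute value, and
\begin{equation}\label{eq:U}
x(s_i)/8\le U(i)\le 5x(s_i)/8 .
\end{equation}

The vector $U(i+1)-U(i)-\sigma_i\Delta_i$ has two parts. One is $\rho$ times the increment of the link. The other comes from the groups that leave the double sum between $i$ and $i+1$, and each group leaves at most once. By \eqref{eq:groups},
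\begin{equation}\label{eq:Uvar}
\sum_{i<r}|U(i+1)-U(i)-\sigma_i\Delta_i|\le Cn/b .
\end{equation}

Put $u_k(i)=\lfloor U_k(i)\rfloor$ if class $k$ is large in loop $i$, and $u_k(i)=\sigma_ix_k(s_i)$ if it is small. Then $|u(i)-U(i)|\le Km_{j_i}$. Define
\[
v(t)=u(i)+\sigma_i\big(x(t)-x(s_i)\big),\qquad s_i\le t\le t_i .
\]
By \eqref{eq:U} and $M_j\ge b^3\ell_j$, we have $0\le v\le x$ for large $n$. At the start of a kept loop, $v$ equals $x$ on the small classes and exceeds $\ell_{j_i}$ on the large ones. On the other loops $v$ is constant. By \eqref{eq:Uvar} and Proposition \ref{prop:loops},
\begin{equation}\label{eq:defect}
D:=\sum_{i<r}|v(s_{i+1})-v(t_i)|\le Cn/b .
\end{equation}

\emph{Step 3: repair.}
We construct, backward in time from $y(n)=v(n)$, states $y(t)$ with $v(t)\le y(t)\le x(t)$. We also construct a legal extended word leading from $y(t-1)$ to $y(t)$.

If step $t$ belongs to a kept loop, we keep its letter and put $y(t-1)=y(t)-x(t)+x(t-1)$. Then $y-v$ and $x-y$ are unchanged. The letter is legal, because $y=x$ on the small classes and $y\geq v>0$ on the large ones.

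Otherwise, call step $t$ \emph{forced} if its letter is a transition $(k,l)$ with $l\ne0$ and $y_l(t)=x_l(t)$. We define a state $y'$ and at most one symbol leading from $y'$ to $y(t)$.
\begin{itemize}
\item If the step is not forced, $y'=y(t)$ and there is no symbol.
\item If it is forced and $l$ is accessible, $y'=y(t)-\e_l$ and the symbol is a gain in $l$.
\item If it is forced and $l$ is not accessible, $y'=y(t)-\e_l+\e_k$ and the symbol is the letter $(k,l)$.
\end{itemize}
In each case $0\le y'\le x(t-1)$. In the third case the letter is therefore legal at $y'$, by (A1). We put $y(t-1)=y'\vee v(t-1)$, and pass from $y(t-1)$ to $y'$ by losses. In a forced step $y'_l=x_l(t-1)\ge v_l(t-1)$. In all other coordinates, and in all unforced steps, $y'\ge y(t)\ge v(t)$. Hence
\[
y(t-1)-y'\le(v(t-1)-v(t))^+,
\]
and there are at most $D$ losses in all.

By (A3), the arcs that enter non-accessible classes form no cycle. So there are integers $d_1,\dots,d_K\in\{1,\dots,K\}$ such that, with $d_0=0$, we have $d_l>d_k$ for every transition $(k,l)$ into a non-accessible class. Let $\Phi(t)=d\cdot(y(t)-v(t))\ge0$. This quantity is constant on kept loops. In a forced step $d\cdot(y'-y(t))\le-1$, so at every step outside the kept loops
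\[
\Phi(t-1)-\Phi(t)\le K|v(t)-v(t-1)|-\1_{\{t\text{ forced}\}}.
\]
Summing over $t$ and using $\Phi(n)=0$, we obtain
\begin{equation}\label{eq:forced}
\#\{\text{forced steps}\}+|y(0)-v(0)|\le KD\le Cn/b .
\end{equation}

\emph{Step 4: conclusion.}
Let $y=y(0)$. Then $y\le x$, and $|y-\rho x|\le Cn/b$ because $U(1)=\rho x$.

In the extended word of Step 3, replace each kept loop by an arbitrary word of $\Lcal_i$. Such a word meets the same supports from $y(s_i)$ as from $x(s_i)$, so it has the same probability, and it ends at $y(t_i)$. We obtain a set $\Wcal$ of legal extended words from $y$. By \eqref{eq:prefix}, \eqref{eq:forced} and Lemma \ref{lem:skel},
\[
\log\mathrm{weight}(\Wcal)\ge\sum_i\sigma_i\log\omega_i-C\frac nb\ge\rho\log p_n(x,\varphi,\delta)-C\frac{n\log n}{b}.
\]
By \eqref{eq:prefix}, \eqref{eq:forced} and $r\le Cn/b$, the letters written for the steps up to $t_i$ have number $\rho t_i+O(n/b)$ and count $\rho\hat F(t_i)+O(n/b)$. Loops have length at most $n/b$. So each word of $\Wcal$ has length $N+O(n/b)$, and its count process stays within $\delta N+Cn/b$ of $N\varphi(\cdot/N)$. Apply Lemma \ref{lem:real} at scale $N$ with $\eps=C/b$. The proposition follows, since $C\log n/b\le n^{-\beta}$ for large $n$.
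\end{proof}

\subsection{Existence of the rate function}

If $N\ge n_0$ and $n\ge2N$, we can pass from $n$ to $N$ through the integers $2^iN\leq n/2$, with all ratios in $[1/4,1/2]$. Proposition \ref{prop:thin} then gives a state $y\le x$ with $|y/N-x/n|\le CN^{-\beta}$ and
\begin{equation}\label{eq:iter}
\frac1N\log p_N(y,\varphi,\delta+CN^{-\beta})\ge\frac1n\log p_n(x,\varphi,\delta)-CN^{-\beta}.
\end{equation}
Let $\hat F_n$ be the linear interpolation of $t\mapsto\hat F(nt)/n$.

\begin{prop}\label{prop:exist}
Under \eqref{eq:init}, the sequence $\{\hat F_n\}$ satisfies an LDP in $\Kcal$ with a good rate function $\hat I$ that depends only on $(q,z)$.
\end{prop}

\begin{proof}
Let $(x_n)$ and $(x'_n)$ satisfy \eqref{eq:init}, and put
\[
A=\lim_{\delta\to0}\limsup_n\frac1n\log p_n(x_n,\varphi,\delta).
\]
We show that
\begin{equation}\label{eq:liminf}
\lim_{\delta\to0}\liminf_N\frac1N\log p_N(x'_N,\varphi,\delta)\ge A .
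\end{equation}
The proposition then follows from \cite[Theorem 4.1.11]{DZ}, since $\Kcal$ is compact.

Assume that $A>-\infty$ and fix a small $\eps>0$. For $N$ large, let $N'=\lfloor(1-\eps)N\rfloor$. Choose $n\ge2N$ such that $|x_n/n-q|\le1/N$ and $\frac1n\log p_n(x_n,\varphi,\eps)\ge A-\eps$. By \eqref{eq:iter} there is $y\le x_n$ with $|y/N'-q|=o(1)$ and
\[
\log p_{N'}(y,\varphi,2\eps)\ge N(A-2\eps).
\]
Outside $\supp q$ we have $y\le z=x_N'$. On $\supp q$ we have $y\le x'_N$ for large $N$, because $N'\le(1-\eps)N$. Moreover $|x'_N-y|\le C\eps N$, where $C$ may now depend on $q$. Also $|N'\varphi(t/N')-N\varphi(t/N)|\le2(N-N')$ for $t\le N'$. Lemma \ref{lem:real} gives
\[
\frac1N\log p_N(x'_N,\varphi,C\eps)\ge A-2\eps-Ch(C\eps).
\]
Letting $N\to\infty$ and then $\eps\to0$ proves \eqref{eq:liminf}.
\end{proof}

\begin{remark}
For the network started empty, take $\delta=N^{-\beta}$ and let $n\to\infty$ in \eqref{eq:iter}. Together with the upper bound of the LDP, this expresses the rate function through finite systems:
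\[
\hat I(\varphi)=\sup_{N\ge n_0}\Big\{-\frac1N\log p_N(0,\varphi,CN^{-\beta})-CN^{-\beta}\Big\}.
\]
\end{remark}

\subsection{Identification of the rate function}

Here we assume (A1), (A2), (A4) and $z=0$. Let $\omega_S(m,c)$ be the probability that the uniformized $S$-saturated chain, started from $0$, is at $0$ after $m$ steps with count $c$. Put
\[
\hat H_S(\alpha)=\sup_{m\geq1}\frac1m\log\sum_c\omega_S(m,c)e^{\alpha\cdot c},
\]
and let $\hat L_S\geq0$ be its convex conjugate. The \emph{discrete cost} of a plan is $\sum\tau_i\hat L_{S_i}(u_i)$.

\begin{lem}\label{lem:drain}
Consider the $i$-th loop of a legal word, and let $\xi$ be the restriction of $x(s_i)$ to $S_i^c$. In the $S_i$-saturated chain there are legal words from $0$ to $\xi$ and from $\xi$ to $0$. Moreover $\log\omega_i\le-n_i\hat L_{S_i}(c_i/n_i)$ if $n_i>0$.
\end{lem}

\begin{proof}
If $n_i=0$ then $\xi=0$, so assume that $n_i>0$. The classes outside $S_i$ are small, so the loop leads the saturated chain from $\xi$ to $\xi$. Repeat it $2K+2$ times, serving each class in order of arrival. Call \emph{visit} the stay of a customer in $S_i^c$, from entrance to exit. Each class of $S_i^c$ is empty at some time in each repetition, and routes are bounded. So a visit lasts at most $Kn_i$ steps.

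Keep only the letters of the visits in progress after $K+1$ repetitions. These visits all start and end within the word. By (A1), their letters form a legal word that leads from $0$ to $\xi$ and back to $0$.

At the point where this word reaches $\xi$, insert $R$ arbitrary words of $\Lcal_i$. This shows that $(\omega_ie^{\alpha\cdot c_i})^R\le C'e^{Rn_i\hat H_{S_i}(\alpha)}$, with $C'$ independent of $R$. Let $R\to\infty$ and optimize over $\alpha$.
\end{proof}

\begin{prop}\label{prop:ident}
The function $\hat I$ is given by the right side of \eqref{eq:rate}, with $T=1$ and the discrete cost.
\end{prop}

\begin{proof}
\emph{Lower bound on probabilities.}
Since $\hat I$ is lower semicontinuous, it is enough to show that $\hat I(\varphi)\le J$ for a plan with path $\varphi$ and finite discrete cost $J$. In this part, constants may depend on the plan and on $q$.

Let $\nu$ be the number of pieces. Fix a small $\eps>0$, put $\zeta=\eps\min(1,\min_{k\in\supp q}q_k)$, and let $\eta>0$ be small compared with $\zeta4^{-\nu}$. For each piece with $\tau_i>0$, Lemma \ref{lem:local} gives $m$ and $c$, depending on $i$, such that
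\[
|c/m-u_i|\le\eta,\qquad \omega_{S_i}(m,c)\ge e^{-m(\hat L_{S_i}(u_i)+\eta)} .
\]
Starting from $x_n$, we perform three operations for $i=1,\dots,\nu$.
\begin{enumerate}
\item If $S_i$ contains a class $l\notin S_{i-1}$, write $\lfloor\zeta4^{-i}n\rfloor$ times the transition $(k,l)$ given by (P2).
\item Lose all customers outside $S_i$.
\item If $\tau_i>0$, write $\lfloor(1-\eps)n\tau_i/m\rfloor$ blocks. Each is an arbitrary word of length $m$ and count $c$ that leads the $S_i$-saturated chain from $0$ to $0$.
\end{enumerate}

Call \emph{reserve} of a class $k$ its content minus $(1-\eps)n(q+\Delta\varphi(t))_k$, where $t$ is the current time of the plan. A class that enters the mode at stage $i$ starts with a reserve of at least $\zeta4^{-i}n-o(n)$; for the classes of $\supp q$ take $i=0$. Later operations (1) withdraw at most $\zeta4^{-i}n/3$ from it, and operations (3) change it by at most $C\eta n+o(n)$. By (P1), every class of the current mode therefore stays non-empty.

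Hence operation (1) is legal by (A4), and the blocks have the same probabilities as in the saturated chain. By (P1) again, only reserves are lost, so there are at most $C\eps n$ losses. The words obtained have total weight at least $p_*^{\eps n}e^{-n(J+\eta)}$, and they follow $n\varphi(\cdot/n)$ within $C\eps n$. Apply Lemma \ref{lem:real}, and let $n\to\infty$ and $\eps\to0$. This gives $\hat I(\varphi)\le J$.

\emph{Upper bound on probabilities.}
Take the word given by Lemma \ref{lem:skel} for $p_n(x_n,\varphi,\delta)$. We construct a plan whose path is within $\delta+o(1)$ of $\varphi$, and whose discrete cost is at most $-\frac1n\sum_i\log\omega_i+o(1)$. The terms $o(1)$ are uniform over the words. By Lemma \ref{lem:skel}, this will complete the proof.

\emph{The modes.} Replace loop $i$ by the word from $\xi$ to $0$ of Lemma \ref{lem:drain}, then a mark, then the word from $0$ to $\xi$. Keep the links and drop the null letters. Within loop $i$, record the sets $S_i\cup\supp Y$ met by the saturated chain. The first of them is $\supp x(s_i)$ and the last is $\supp x(t_i)$.

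We obtain sets $B_0=\supp q,B_1,B_2,\dots$ and transitions $(k_a,l_a)$ with a positive rate at $B_{a-1}$. At step $a$, only $k_a$ can leave the set and only $l_a$ can enter it. At the $i$-th mark the set is $S_i$.

For each $a$, the plan has a \emph{transfer piece} with mode $B_{a-1}\cup(\{l_a\}\setminus\{0\})$, whose velocity is the unit vector of $(k_a,l_a)$. It is followed by a piece of duration zero with mode $B_a$. At the $i$-th mark we insert the \emph{loop piece} $(S_i,n_i/n,c_i/n_i)$, with velocity zero if $n_i=0$. Then (P2) holds. By (A4), the letter of a transfer piece is by itself a legal word from $0$ to $0$ for the saturated chain of its mode. So a transfer piece costs at most $\log(1/p_*)$ per unit of time. It remains to choose the durations of these pieces so that (P1) holds.

\emph{The fluid.} A quantity of fluid in a class of the current mode can be \emph{routed forward}. It stays in place until its class is about to leave the set, at some step $a$, and then moves from $k_a$ to $l_a$ during that transfer piece. It can also be \emph{routed backward}. It is taken from $k_a$ at the last step $a$ at which its class entered the set, and so on, until it comes from outside or from a class of $B_0$ at time zero. In both cases it always lies in the current mode. It makes at most $K$ moves, because routes are bounded.

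During the $i$-th loop piece, let the main part of the fluid go linearly from $v_i^-=x(s_i)\1_{S_i}/n$ to $v_i^+=x(t_i)\1_{S_i}/n$. This agrees with the velocity of the piece. The fluid $v_i^+\wedge v_{i+1}^-$ stays in place until the next loop piece, since all the modes in between contain $S_i\cap S_{i+1}$. Likewise $v_1^-$ stays in place before the first loop piece, and $v_r^+$ after the last. We route $(v_i^+-v_{i+1}^-)^+$ forward and $(v_{i+1}^--v_i^+)^+$ backward. The classes outside $S_i$ are small, so the total quantity routed is at most
\[
\frac1n\sum_{i<r}\big(Km_{j_i}+Km_{j_{i+1}}+2\big)\le C/b .
\]
The duration of a transfer piece is the quantity that it moves. These durations add up to $o(1)$.

The initial fluid $q'$ is supported in $\supp q$, and $|q'-q|=o(1)$. Multiply all quantities and durations by a factor $\vartheta=1-o(1)$ such that $\vartheta q'\le q$, and route $q-\vartheta q'$ forward. The total duration is $1+o(1)$. Make it equal to $1$ by truncating the plan, or by adding a piece of velocity zero in the last mode, which costs $o(1)$. We have obtained a plan from $q$. Its path is within $o(1)$ of the rescaled count process of the word, and Lemma \ref{lem:drain} gives the bound on its cost.
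\end{proof}

\subsection{Large deviations results}

\begin{proof}[Proof of Theorem \ref{th:ldp}]
By a change of scale, Proposition \ref{prop:exist} gives an LDP for $\hat F_n$ on every interval $[0,T']$, with a rate function $\hat I_{T'}$. The Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ} extends it to $[0,\infty)$.

We can write $F_n=\hat F_n\circ\Pi_n$, where $\Pi_n(t)=\Pi(nt)/n$ and $\Pi$ is an independent Poisson process of rate $\Lambda$. The sequence $\{\Pi_n\}$ satisfies an LDP with good rate function $\int_0^T\Lambda\kappa(\dot\chi/\Lambda)\,dt$, finite only for absolutely continuous non-decreasing $\chi$ with $\chi(0)=0$. Both sequences are exponentially tight, so the pair satisfies an LDP. Composition is continuous because the paths of $\hat F_n$ are $1$-Lipschitz. The contraction principle gives the LDP for $F_n$, with
\begin{equation}\label{eq:comp}
I^{q,z}_T(\psi)=\inf\Big\{\hat I_{\chi(T)}(\varphi)+\int_0^T\Lambda\kappa(\dot\chi/\Lambda)\,dt:\ \psi=\varphi\circ\chi\Big\}.
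\end{equation}
It also gives the LDP for $Q_n=x_n/n+\Delta F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
By scaling, Proposition \ref{prop:ident} holds on every interval. Given a plan of finite cost, let $s_i$ attain the minimum in \eqref{eq:LL} below for its $i$-th piece. The pieces $(S_i,s_i\tau_i,u_i/s_i)$ form a plan, where the velocity is taken to be zero if $s_i=0$. Let $\chi$ have slope $s_i$ on the $i$-th interval. Then \eqref{eq:comp} shows that $I_T^{q,0}$, at the path of the given plan, is at most its cost. Lower semicontinuity gives the inequality $\le$ in \eqref{eq:rate}.

Conversely, take $(\varphi,\chi)$ as in \eqref{eq:comp}, with a finite value. Take a plan on $[0,\chi(T)]$ whose path is close to $\varphi$ and whose discrete cost is close to $\hat I_{\chi(T)}(\varphi)$. Choose a fine partition of $[0,T]$ that contains a preimage under $\chi$ of each breakpoint of this plan. Replace $\chi$ by its linear interpolation on the partition. By Jensen's inequality, this does not increase the integral in \eqref{eq:comp}. The time-changed plan has a path close to $\psi$. By \eqref{eq:LL}, its cost is at most the discrete cost plus that integral. This gives the inequality $\ge$.
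\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stat}]
Stationarity gives $\pi(nO)\ge\pi(0)\,\prob_0(Q_n(T)\in O)$ for all $T$. So Theorem \ref{th:ldp} yields the lower bound with $V$ for open sets $O$.

For the upper bound, let
\[
V_T(y)=\inf\{I_T^{0,0}(\psi):\ \Delta\psi(s)=y\text{ for some }s\le T\}.
\]
This is a good rate function, and $V_T\ge V$. For a closed set $A$, regeneration at the empty state gives
\[
\pi(nA)\,\esp\tau_0\le nT\,\prob_0\big(Q_n(s)\in A\text{ for some }s\le T\big)+\esp(\tau_0-nT)^+ .
\]
Hence
\begin{equation}\label{eq:statup}
\limsup_n\frac1n\log\pi(nA)\le-\min\Big(\inf_AV_T,\ aT\Big).
\end{equation}
Using $V_T\geq V$ and letting $T\to\infty$ proves the upper bound with $V$.

Comparing \eqref{eq:statup} with the lower bound on small balls gives $\min(V_T,aT)\le V$. So $\{V\le\theta\}=\{V_T\le\theta\}$ when $aT>\theta$, and $V$ is good. For an integer $m$, the measures $\pi(mn\,\cdot)$ satisfy the LDP both with $mV$ and with $V(m\,\cdot)$. Thus $V(\theta y)=\theta V(y)$ for rational $\theta>0$, and for all $\theta>0$ by lower semicontinuity. It follows that $V$ has the same infimum on $\{w\cdot y>1\}$ and on $\{w\cdot y\ge1\}$, which gives the last statement.
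\end{proof}

\section{Appendix}

\subsection{Auxiliary results}

\begin{lem}\label{lem:local}
If $\hat L_S(u)<\infty$ and $\eta>0$, there are $m$ and $c$ such that $|c/m-u|\le\eta$ and $\omega_S(m,c)\ge e^{-m(\hat L_S(u)+\eta)}$. The limit that defines $H_S$ exists, and
\begin{equation}\label{eq:LL}
L_S(u)=\min_{s\ge0}\big\{\Lambda\kappa(s/\Lambda)+s\hat L_S(u/s)\big\}.
\end{equation}
For $s=0$, the last term is $0$ if $u=0$ and $\infty$ otherwise.
\end{lem}

\begin{proof}
We have $\omega_S(m+m',c+c')\ge\omega_S(m,c)\,\omega_S(m',c')$. So the closure of the set of points $(c/m,\theta)$ with $\theta\ge-\frac1m\log\omega_S(m,c)$ is the epigraph of a closed convex function. For each $m$ there are only polynomially many counts $c$. Hence the conjugate of this function is $\hat H_S$, and the function is $\hat L_S$. This proves the first claim.

By Fekete's lemma, the supremum that defines $\hat H_S$ is a limit. Averaging over a Poisson number of steps shows that $H_S$ exists and equals $\Lambda(e^{\hat H_S}-1)$. The right side of \eqref{eq:LL} is closed and convex, and the minimum is attained, because $\kappa$ is superlinear. Its conjugate is $\sup_{s\geq 0}\{s\hat H_S-\Lambda\kappa(s/\Lambda)\}=H_S$.
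\end{proof}

Consider an exponential priority network. A \emph{fluid solution} is a Lipschitz pair $(y,\theta)$ such that
\[
y(t)=y(0)+\lambda t-(\mathrm{Id}-P^{\top})\,\mathrm{diag}(\mu)\,\theta(t)\ge0,
\]
and such that the following holds almost everywhere. The $\dot\theta_k$ are nonnegative and add up to at most one at each station. If $y_k>0$, they add up to one over $k$ and the higher classes of its station. The fluid model is \emph{stable} \cite{Dai} if there is $T$ such that $y(T)=0$ whenever $|y(0)|=1$.

\begin{lem}\label{lem:fluid}
If the fluid model is stable and $\lambda\neq0$, then $\tau_0$ has an exponential moment.
\end{lem}

\begin{proof}
The argument is standard. Run the uniformized chain from $x$ for $m=\lceil\Lambda T|x|\rceil$ steps. Write its state $\hat Q$ as the sum of $x$, its accumulated drift and a martingale with bounded increments. Along any sequence of trajectories for which $|x|\to\infty$ and the martingale is $o(|x|)$, the limit points of the rescaled trajectories are fluid solutions. So there is $\eps>0$ such that $|\hat Q(m)|\le|x|/2$ whenever $|x|$ is large and the martingale stays below $\eps|x|$. By Azuma's inequality, the last condition fails with a probability exponentially small in $|x|$.

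Since $|\hat Q(m)|\le|x|+m$, there are $a,a'>0$ such that
\[
\esp_x\exp\big(a|\hat Q(m)|+a'm\big)\le e^{a|x|}
\]
for all $x$ outside a finite set. By iteration, the hitting time of this set has an exponential moment from every state. The empty state can be reached from each point of the set, so a geometric number of trials completes the proof.
\end{proof}

\subsection{An example}\label{sec:ex}

There are two stations. The first serves classes $1$ and $2$, with priority to $1$. The second serves classes $3$ and $4$, with priority to $3$. Customers arrive at rate one in each of the classes $1$, $2$ and $4$. Class $2$ is routed to class $3$, and the other classes to the exit. We take $\mu_1=\mu_2=\mu_4=1$ and $\mu_3=1/2$. Theorem \ref{th:rate} applies.

Suppose that a mode $S$ contains $1$ and $4$. The first station then serves class $1$, so (P2) does not allow class $3$ to enter the mode. The second station serves class $3$ if $3\in S$, and class $4$ otherwise. The function $L_S$ is at least the rate function of the corresponding five independent Poisson processes, with equality if $2\in S$.

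Start from the empty network and consider two flow paths on $[0,2]$. In both, class $1$ has arrivals at rate one and no departures, and classes $2$ and $3$ have no flow.
\begin{itemize}
\item In $\psi^a$, class $4$ has arrivals at rate one and no departures.
\item In $\psi^b$, the same holds on $[1,2]$. On $[0,1]$, class $4$ has arrivals at rate two and departures at rate one.
\end{itemize}
Both paths give the queue lengths $(t,0,0,t)$, and they have the same velocity on $[1,2]$.

A plan close to either path has $1$ and $4$ in its mode after a short initial time. From then on, class $3$ belongs to the mode up to some time $\sigma$ and not afterwards, and class $4$ has no departures before $\sigma$. Conversely, a plan can put $2$, $3$, $1$ and $4$ in the mode at time zero, in this order, and remove $3$ at any time. Having no departures from the second station costs $1/2$ per unit of time while $3$ is in the mode, and $1$ afterwards. By the lower semicontinuity of the Poisson action, it is optimal to keep class $3$ throughout for $\psi^a$, whereas $\psi^b$ forces $\sigma=0$. The absence of departures from class $1$ and of arrivals in class $2$ costs $2$ per unit of time. Therefore
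\[
I_2^{0,0}(\psi^a)-I_1^{0,0}(\psi^a)=\frac52,\qquad I_2^{0,0}(\psi^b)-I_1^{0,0}(\psi^b)=3 .
\]
So there is no function $L$ such that $I_T^{0,0}(\psi)=\int_0^TL(\Delta\psi,\dot\psi)\,dt$ for all $T$ and $\psi$.

Finally, let $q=(1,0,0,1)$. If $z=0$, class $3$ never enters the mode of a plan close to $\psi\equiv0$, and $I^{q,0}_T(0)=5T$. If $z=\e_3$, no transition occurs before time $nT$ with probability $e^{-9nT/2}$, so $I^{q,\e_3}_T(0)\le9T/2$. A single initial customer changes the rate function.

\end{document}
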